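# Hill's formula for Hamiltonian systems with singular and stochastic coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill's formula expresses a limit of Galerkin determinants of a linear Hamiltonian system through its monodromy matrix. We prove it for all Birkhoff-regular boundary conditions when the coefficient is the distributional derivative of either a path of finite $p$-variation, $p<2$, or an arbitrary matrix semimartingale. This covers measures, white noise and Lévy noise, where the Hilbert–Schmidt property behind the known formulas fails. The formula acquires an explicit factor determined by the quadratic variation and the jumps. The range $p<2$ is sharp.

## 1. Introduction

### 1.1. Known results

Let $d=2n$, $J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}$ and $A=-J\frac{d}{dt}$ on $[0,T]$. Let $B,D$ be continuous paths of real symmetric matrices, and let $\gamma^\lambda$ be the fundamental solution of $\dot z=J(B+\lambda D)z$. Impose separated Lagrangian boundary conditions with frames $Z_0,Z_1$. Hu, Ou and Wang [1, Theorem 1.1] proved that, if $A-B$ is invertible,

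$$
\det\big(I-D(A-B)^{-1}\big)=\frac{\det(\gamma^1_TZ_0,\,Z_1)}{\det(\gamma^0_TZ_0,\,Z_1)}. \tag{1.1}
$$

The left side is a conditional Fredholm determinant. By multiplicativity [1, Proposition 2.1], it is the limit of $\det(P_N(A-B-D)P_N)/\det(P_N(A-B)P_N)$, where the $P_N$ are spectral projections of $A$.

Periodic-type conditions were treated earlier by Hu and Wang [3, 4]. The most general form of (1.1) known to me is due to Hu, Ou, Wang and Zhu [2], who allow all self-adjoint boundary conditions. For second-order and optimal control versions see [5, 6].

Related identities for 2-modified determinants hold for periodic coefficients (Zumbrun [7]) and for integrable perturbations on the line (Gesztesy, Latushkin and Makarov [8]). Killip, Vişan and Zhang [9] use perturbation determinants of Dirac operators with potentials in $H^s$, $s>-1/2$.

All these first-order results rely on $D(A-\mu)^{-1}$, or a symmetrization of it, being Hilbert–Schmidt. For a point mass or for white noise, even $|A-\mu|^{-1/2}D|A-\mu|^{-1/2}$ is not Hilbert–Schmidt. We show that Hill's determinants nevertheless converge, and we compute their limit.

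### 1.2. Setting

Let $\Pi_\pm$ be the spectral projections of $J$ for the eigenvalues $\pm i$. Give $A$ the boundary condition
$$C_0z(0)+C_1z(T)=0,\qquad C_0,C_1\in M_d(\mathbb C).$$
We assume that it is *regular*:
$$\det(C_0\Pi_++C_1\Pi_-)\ne0,\qquad \det(C_0\Pi_-+C_1\Pi_+)\ne0 .$$
Every self-adjoint condition is regular. Indeed, if $(\Pi_\pm v,\Pi_\mp v)$ satisfies it, then $\langle Jz(0),z(0)\rangle=\langle Jz(T),z(T)\rangle$ forces $v=0$.

The spectrum $\sigma(A)$ is the zero set of $\det(C_0+C_1e^{\zeta JT})$. It is a finite union of progressions of step $2\pi/T$. Fix $\mu\notin\sigma(A)$, and let $P_R$ be the Riesz projection of $A$ for the disc $|\zeta-\mu|<R$.

Throughout, $R\to\infty$ through radii for which the boundary circle stays a fixed positive distance from $\sigma(A)$. For self-adjoint $A$ and real $\mu$ this excludes no projection. The projections of [1] correspond to a small $\mu>0$ and $R=(N+\frac12)\pi/T$.

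A *path* is a càdlàg map $X:[0,T]\to M_d(\mathbb C)$ with $X_0=0$ and no jump at $T$. No symmetry is assumed. The operator $P_R$ has finite rank and a smooth kernel, so $P_R\dot XP_R$ is defined by integration by parts. The *Hill determinant* is

$$
H_R(X)=\frac{\det\big(P_R(A-\dot X)P_R\big)}{\det\big(P_R(A-\mu)P_R\big)},
$$

with determinants taken on $\operatorname{Ran}P_R$. We consider two classes.

* **(D)** $X$ is a deterministic path of finite $p$-variation for some $p<2$.
* **(S)** $X$ is a random path that is a semimartingale, for a filtration satisfying the usual conditions.

Put $Y=JX$. In case (S) let $[Y]^c_{ab}=\sum_j[Y_{aj},Y_{jb}]^c$, using the continuous part of the complex bilinear covariation. In case (D) let $[Y]^c=0$. Define

$$
\mathfrak a(X)=\exp\Big(-\tfrac12\operatorname{tr}Y_T-\tfrac18\operatorname{tr}[Y]^c_T\Big)\prod_{0<t<T}\det\big(I-\tfrac12\Delta Y_t\big)\,e^{\frac12\operatorname{tr}\Delta Y_t}. \tag{1.2}
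$$

The product converges absolutely because $\sum_t|\Delta Y_t|^2<\infty$.

Let $\operatorname{Cay}(y)=(I-y/2)^{-1}(I+y/2)$. Suppose that

$$
I-\tfrac12\Delta Y_t\ \text{ is invertible for all }t\quad\text{(almost surely, in case (S)).} \tag{1.3}
$$

Then the *fundamental solution* $\gamma$ is defined by the Young or Itô equation

$$
\gamma_t=I+\int_0^t d\hat Y_s\,\gamma_{s-},\qquad
\hat Y_t=Y_t+\tfrac12[Y]^c_t+\sum_{s\le t}\big(\operatorname{Cay}(\Delta Y_s)-I-\Delta Y_s\big). \tag{1.4}
$$

For absolutely continuous $X$ this is $\dot\gamma=J\dot X\gamma$. For a continuous semimartingale it is the Stratonovich equation $d\gamma=J\circ dX\,\gamma$. At a jump, $\gamma_t=\operatorname{Cay}(\Delta Y_t)\gamma_{t-}$.

### 1.3. New results

**Theorem 1.** *Let the boundary condition be regular and let $X$ be of class (D) or (S). In case (S), limits are in probability.*

1. *The limit of $H_R(X)$ as $R\to\infty$ exists.*
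2. *If (1.3) holds, then*
$$
\lim_{R\to\infty}H_R(X)=\mathfrak a(X)\,\frac{\det(C_0+C_1\gamma_T)}{\det(C_0+C_1e^{\mu JT})}. \tag{1.5}
$$
3. *If $X^0,X^1$ are both of class (D), or both of class (S) for the same filtration, then $H_R(X^0+\lambda X^1)$ converges locally uniformly in $\lambda\in\mathbb C$ to an entire function.*

**Theorem 2 (sharpness).** *Theorem 1 fails for $p=2$. For $n=1$ there are separated Lagrangian boundary conditions and a real $\frac12$-Hölder function $x$ such that $\limsup_R H_R(xI)=+\infty$.*

Applying Theorem 1 to $X+\lambda\int_0^{\cdot}D$ and dividing gives the direct extension of (1.1).

**Corollary 3.** *Let $X$ be of class (D) or (S) and satisfy (1.3). Put $B=\dot X$, let $D\in L^1([0,T];M_d(\mathbb C))$, and let $\gamma^\lambda$ be the fundamental solution for $X+\lambda\int_0^\cdot D$. Suppose $\det(C_0+C_1\gamma^0_T)\neq0$ (almost surely). Then, locally uniformly in $\lambda$,*

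$$
\frac{\det(P_R(A-B-\lambda D)P_R)}{\det(P_R(A-B)P_R)}\longrightarrow
e^{-\frac\lambda2\int_0^T\operatorname{tr}JD}\ \frac{\det(C_0+C_1\gamma^\lambda_T)}{\det(C_0+C_1\gamma^0_T)} .
$$

For symmetric $D$ the exponential is $1$. For separated Lagrangian conditions, $\det(C_0+C_1M)$ is a fixed nonzero multiple of $\det(MZ_0,Z_1)$. So (1.1) is a special case. Taking Taylor coefficients of logarithms at $\lambda=0$ gives Krein-type trace formulas in the same generality.

**Example.** Let $n=1$, let $W_0,W_1,W_2$ be independent Brownian motions, and let
$$X=\sigma_0W_0I+\sigma\begin{pmatrix}W_1&W_2\\W_2&-W_1\end{pmatrix}.$$
Up to sign, $A-\dot X$ is the stochastic Dirac operator of Dumaz and Labbé [10]. Here $\mathfrak a(X)=\exp\big(T(\sigma_0^2-2\sigma^2)/4\big)$. Thus the uncorrected Hill formula is in general false for white noise, even for real symmetric coefficients.

The case $\dot X\in L^1$ is within reach of the Hilbert–Schmidt methods above, and the trace term in (1.2) is classical. What is new is the convergence on the whole of (D) and (S), the other two terms of (1.2), and the sharp threshold. The Cayley jump condition itself is familiar from nonlocal approximations of a single Dirac point interaction [11, 12].

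In case (S) we represent $H_R$ by a linear stochastic equation in a fermionic Fock space, with coefficients bounded uniformly in $R$. The use of anticommuting operators to bound time-ordered determinants follows an idea of Pedra and Salmhofer [13].

## 2. The truncated Green kernel

**Normalization.** Let $G(t)=e^{\mu Jt}$. The substitution $z=G\tilde z$ replaces
$$\mu\ \text{by}\ 0,\qquad C_1\ \text{by}\ C_1G(T),\qquad dY\ \text{by}\ G^{-1}(dY-\mu J\,dt)G,\qquad \gamma\ \text{by}\ G^{-1}\gamma .$$
It preserves regularity, both classes, affine dependence on $\lambda$, and $H_R$. It preserves $\mathfrak a$ because $\operatorname{tr}J=0$.

We may therefore assume $\mu=0$. After multiplying the boundary condition by $(C_0+C_1)^{-1}$, we may also assume
$$C_0=I-Q,\qquad C_1=Q .$$
In Sections 2–5 we regard $H_R$ as a function of $Y$. Constants $C$ never depend on $R$.

Let $k_R(t,s)$ be the kernel of $P_RA^{-1}J^{-1}$. Write $k_R(t,s)=\Phi(t)\Psi(s)$, where the columns of $\Phi$ form a basis of $\operatorname{Ran}P_R$. The entries of $\Phi$ and $\Psi$ are exponential polynomials, and

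$$
H_R(Y)=\det\Big(I-\int_0^T\Psi(t)\,dY_t\,\Phi(t)\Big). \tag{2.1}
$$

For $\phi\in(0,2\pi)\setminus\{\pi\}$ put $\epsilon=\operatorname{sgn}\sin\phi$, and define
$$\kappa=-i\epsilon e^{i\phi},\qquad \eta=\operatorname{Re}\kappa=|\sin\phi|,\qquad \Pi=\Pi_\epsilon,\qquad \Pi'=I-\Pi,$$
$$\rho(u)=e^{-R\kappa u},\qquad E(t)=\rho(t)\Pi+\rho(T-t)\Pi'.$$
Write $\operatorname{av}=\frac1{2\pi}\int_0^{2\pi}d\phi$. Then $\operatorname{av}\Pi=\operatorname{av}\Pi'=\frac12I$.

**Lemma 4.** *There are matrices $K=K(R,\phi)$, bounded uniformly in $R$ and $\phi$, such that*

$$
k_R(t,s)=-Q-\operatorname{av}\big[E(t)KE(T-s)\big]+
\begin{cases}I-\operatorname{av}[\rho(t-s)\Pi],&t\ge s,\\[2pt] \operatorname{av}[\rho(s-t)\Pi'],&t\le s.\end{cases} \tag{2.2}
$$

*In particular, for $t,s\in(0,T)$ and with $\operatorname{sgn}0=0$,*

$$
k_R(t,s)\longrightarrow\bar g(t,s):=\tfrac12\big(1+\operatorname{sgn}(t-s)\big)I-Q . \tag{2.3}
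$$

*Proof.* Let $g_\zeta$ be the kernel of $(A-\zeta)^{-1}J^{-1}=(\frac d{dt}-\zeta J)^{-1}$. The resolvent identity gives
$$P_RA^{-1}=A^{-1}-\frac1{2\pi i}\oint_{|\zeta|=R}(A-\zeta)^{-1}\frac{d\zeta}\zeta .$$
Hence $k_R=g_0-\operatorname{av}g_{Re^{i\phi}}$ off the diagonal, where $g_0(t,s)=1_{t>s}I-Q$.

For $\zeta=Re^{i\phi}$ we have $\zeta J=-R\kappa\Pi+R\kappa\Pi'$, so $E$ is a fundamental matrix. Imposing the unit jump at $t=s$ and the boundary condition yields
$$g_\zeta(t,s)=1_{t>s}\,\rho(t-s)\Pi-1_{t<s}\,\rho(s-t)\Pi'+E(t)KE(T-s),$$
where
$$K=\big(C_0\Pi+C_1\Pi'+\omega(C_0\Pi'+C_1\Pi)\big)^{-1}(C_0\Pi'-C_1\Pi),\qquad\omega=e^{i\epsilon\zeta T},\quad|\omega|\le1 .$$

The determinant of the inverted matrix is a polynomial in $\omega$. By regularity it does not vanish at $0$. Every preimage of one of its roots under $\zeta\mapsto e^{i\epsilon\zeta T}$ is an eigenvalue of $A$. Since $\zeta$ stays away from $\sigma(A)$, the number $\omega$ stays away from the roots. Thus $K$ is bounded.

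This proves (2.2) for $t\ne s$, and continuity gives it for $t=s$. Finally, (2.3) follows by dominated convergence, since $|\rho(u)|\le1$ and $\rho(u)\to0$ for $u>0$. ∎

## 3. Step paths

Let $\wedge M$ denote the action of $M\in M_d(\mathbb C)$ on the full exterior algebra of $\mathbb C^d$. By the Cauchy–Binet formula there is a linear functional $\ell$ with
$$\ell(\wedge M)=\det(I-Q+QM).$$
Put
$$\mathcal R(y)=\det(I-y/2)\cdot\wedge\operatorname{Cay}(y).$$
Each nonzero entry of $\mathcal R(y)$ is, up to sign, a $d\times d$ minor of
$$(I-y/2\mid I+y/2)=(I-y/2)\,(I\mid\operatorname{Cay}(y)).$$
So $\mathcal R$ extends to a polynomial of degree at most $d$, with $\mathcal R(0)=I$.

**Lemma 5.** *For $t_1<\dots<t_m$ and $y_1,\dots,y_m\in M_d(\mathbb C)$,*

$$
\det\big[\delta_{jl}I-\bar g(t_j,t_l)y_l\big]_{j,l=1}^m=\ell\big(\mathcal R(y_m)\cdots\mathcal R(y_1)\big). \tag{3.1}
$$

*Proof.* Both sides are polynomials, so we may assume that the $y_j$ are small. The block matrix equals $\mathcal T+\mathbf 1\,(Qy_1,\dots,Qy_m)$, where
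$$\mathcal T_{jl}=\delta_{jl}(I-y_l/2)-1_{j>l}\,y_l$$
and $\mathbf 1$ is a column of identity matrices. With $x=\mathcal T^{-1}\mathbf 1$, its determinant is
$$\prod_j\det(I-y_j/2)\cdot\det\Big(I+Q\sum_ly_lx_l\Big).$$
Set $\Gamma_j=I+\sum_{l\le j}y_lx_l$. Then $(I-y_j/2)x_j=\Gamma_{j-1}$, so $\Gamma_j=\operatorname{Cay}(y_j)\Gamma_{j-1}$. The last determinant is $\ell(\wedge\Gamma_m)$, which proves (3.1). ∎

Let $Y$ be a step path with jumps $y_j$ at times $t_j\in(0,T)$. Sylvester's identity $\det(I-UV)=\det(I-VU)$ turns (2.1) into
$$H_R(Y)=\det[\delta_{jl}I-k_R(t_j,t_l)y_l].$$
So (2.3) and (3.1) prove parts 1 and 2 of Theorem 1 for step paths.

## 4. Proof of Theorem 1 for class (D)

Let $\operatorname{var}_r(f)=\sup\big(\sum|f(t_{j})-f(t_{j-1})|^r\big)^{1/r}$ and $\|f\|_{V^r}=\sup|f|+\operatorname{var}_r(f)$. For $q\ge r$,

$$
\operatorname{var}_q(f)^q\le\operatorname{var}_r(f)^r\,(2\sup|f|)^{q-r}. \tag{4.1}
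$$

We use three standard results.

* **Young's inequality** [14]. If $f$ is continuous, $F$ is càdlàg and $1/q+1/r>1$, then $|\int f\,dF|\le C\|f\|_{V^q}\|F\|_{V^r}$.
* **Linear Young equations** [14]. If $r<2$ and $Z\in V^r$ is càdlàg, then $\gamma=I+\int dZ\,\gamma_-$ has a unique solution in $V^r$. Its value $\gamma_T$ depends continuously on $Z\in V^r$.
* **Variation embedding** [15]. For $\frac12<\sigma<1$, the space $H^\sigma(0,1)$ embeds continuously in $V^{1/\sigma}$.

**Lemma 6.** *Let $1<r<2$. For every càdlàg step function $F:[0,T]\to\mathbb C^d$ with $F(0)=0$,*
$$\Big\|\int_0^Tk_R(\cdot,s)\,dF(s)\Big\|_{V^2}\le C_r\|F\|_{V^r}.$$
*Moreover, $\|t\mapsto k_R(t,t)\|_{V^2}\le C$.*

*Proof.* We estimate the terms of (2.2) for fixed $\phi$, and use that $\operatorname{av}\eta^{-\theta}<\infty$ for $\theta<1$.

On $[0,\infty)$ the function $\rho$ is bounded by $1$ and has total variation $1/\eta$. By (4.1),
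$$\|\rho\|_{V^q}+\|E\|_{V^q}\le C\eta^{-1/q}.$$
In the same way $t\mapsto E(t)KE(T-t)$ has $V^2$ norm at most $C\eta^{-1/2}$. This gives the bound on the diagonal.

Now let $\|F\|_{V^r}=1$. The term $1_{t\ge s}I-Q$ contributes $F(t)-QF(T)$, which is bounded in $V^2$.

Choose $q>2$ with $1/q+1/r>1$. By Young's inequality, $E(t)K\int E(T-s)\,dF(s)$ has $V^2$ norm at most $C\eta^{-1/2-1/q}$. The exponent $1/2+1/q$ is less than $1$.

Next, extend $F$ by zero to negative times and consider
$$h(t)=\int_{(0,t]}\rho(t-s)\,dF(s)=F(t)+\int_0^\infty\rho'(u)F(t-u)\,du .$$
The first expression and Young's inequality give $\sup|h|\le C\eta^{-1/2}$. The second gives $\operatorname{var}_r(h)\le2/\eta$. By (4.1), $\|h\|_{V^2}\le C\eta^{-1/2-r/4}$, and $1/2+r/4<1$.

The remaining term $\int_{(t,T]}\rho(s-t)\,dF(s)$ obeys the same bound by time reversal. ∎

**Proposition 7.** *For $1<p<2$ and every path $Y\in V^p$,*
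$$|H_R(Y)|\le\exp\big(C_p\|Y\|_{V^p}+C_p\|Y\|_{V^p}^2\big).$$

*Proof.* A path $Y$ is a uniform limit of step paths $Y^{(k)}$ obtained by sampling it, and these satisfy $\|Y^{(k)}\|_{V^p}\le\|Y\|_{V^p}$. For fixed $R$, the function $H_R$ is continuous in the uniform norm. So it suffices to bound $H_R(\lambda Y)$ for step paths $Y$ with $\operatorname{var}_p(Y)=1$. We do this by a change of time, after which a Hilbert–Schmidt estimate becomes available.

Let $t_1<\dots<t_m$ be the jump times, let $t_0=0$, and set $x_j=\operatorname{var}_p(Y;[0,t_j])^p$. Then
$$0=x_0<\dots<x_m=1,\qquad |Y_{t_l}-Y_{t_j}|^p\le x_l-x_j\quad(j<l).$$
So the piecewise linear function $\tilde Y$ with $\tilde Y(x_j)=Y_{t_j}$ is $1/p$-Hölder with constant at most $3$.

Put $v=\tilde Y'$, and put $\tau(x)=t_j$ on $(x_{j-1},x_j]$. Let $\mathcal K$ be the finite-rank operator on $L^2(\mathbb R/\mathbb Z;\mathbb C^d)$ with kernel $k_R(\tau(x),\tau(x'))$.

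Choose $s\in(\frac14,\frac12)$ with $\frac32-2s<\frac1p$. Let $\Lambda$ be the Fourier multiplier $\langle j\rangle=(1+j^2)^{1/2}$. Step functions belong to $H^s$, so (2.1) and Sylvester's identity give
$$H_R(\lambda Y)=\det(I-\lambda\mathcal M),\qquad\mathcal M=(\Lambda^s\mathcal K\Lambda^s)(\Lambda^{-s}v\Lambda^{-s}).$$

*The second factor.* The periodic function $\tilde Y(x)-x\tilde Y(1)$ is bounded in $C^{1/p}\subset H^{3/2-2s}$. Hence $\|v\|_{H^{1/2-2s}}\le C$, and
$$\|\Lambda^{-s}v\Lambda^{-s}\|_{HS}^2=\sum_l|\hat v(l)|^2\sum_j\langle j\rangle^{-2s}\langle j+l\rangle^{-2s}\le C\sum_l\langle l\rangle^{1-4s}|\hat v(l)|^2\le C .$$

*The first factor.* For trigonometric polynomials $f_1,f_2$ put $F_i(t)=\int_{\{\tau\le t\}}f_i\,dx$. This step function samples the primitive of $f_i$ in increasing order. The variation embedding therefore gives
$$\|F_i\|_{V^r}\le C\|f_i\|_{H^{-s}},\qquad r=1/(1-s)<2.$$
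By Young's inequality and Lemma 6,
$$|\langle\mathcal Kf_1,f_2\rangle|=\Big|\int dF_2(t)^*\int k_R(t,t')\,dF_1(t')\Big|\le C\|f_1\|_{H^{-s}}\|f_2\|_{H^{-s}} .$$
Thus $\|\Lambda^s\mathcal K\Lambda^s\|\le C$, and so $\|\mathcal M\|_{HS}\le C$.

*The trace.* We have $\operatorname{tr}\mathcal M=\int\operatorname{tr}(k_R(t,t)\,dY_t)$, which is bounded by Young's inequality and Lemma 6.

The proposition now follows from Carleman's inequality
$$|\det(I-\lambda\mathcal M)|\le\exp\big(|\lambda\operatorname{tr}\mathcal M|+\tfrac12|\lambda|^2\|\mathcal M\|_{HS}^2\big).\qquad∎$$

**Conclusion for (D).** Fix $p<p'<2$. By (4.1), the sampled step paths $Y^{(k)}$ converge to $Y$ in $V^{p'}$. By Proposition 7 and Cauchy's estimates, the polynomials $H_R$ are Lipschitz on each ball of $V^{p'}$, uniformly in $R$. They converge at each $Y^{(k)}$ by Section 3. Hence they converge at $Y$, and

$$
\lim_RH_R(Y)=\lim_k\lim_RH_R(Y^{(k)}). \tag{4.2}
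$$

This proves part 1. Part 3 follows from Proposition 7 and Vitali's theorem.

Assume (1.3). Convergence in $V^{p'}$ implies $\sum_t|\Delta Y^{(k)}_t-\Delta Y_t|^2\to0$. The functions
$$\operatorname{Cay}(y)-I-y\qquad\text{and}\qquad\det(I-y/2)e^{\operatorname{tr}y/2}-1$$
vanish to second order at $0$ and are holomorphic near the compact set $\{\Delta Y_t:0\le t\le T\}$. Their values at the jumps of $Y^{(k)}$ therefore converge in $\ell^1$ to their values at the jumps of $Y$.

Consequently the factors (1.2) converge, and $\hat Y^{(k)}\to\hat Y$ in $V^{p'}$. It follows that $\gamma^{(k)}_T\to\gamma_T$. Now (4.2) gives (1.5). ∎

## 5. Proof of Theorem 1 for class (S)

We use standard stochastic calculus, including Hilbert-space-valued integrands [16].

### 5.1. Notation and localization

A *letter* is an index pair $\iota=(b,a)$, and $y_\iota=y_{ba}$. Let $f$ be holomorphic on an open set containing $0$ and all jumps of $Y$, with $f(0)=0$. Define
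$$f[Y]_t=f'(0)Y_t+\tfrac12\sum_{\iota,\iota'}\partial_\iota\partial_{\iota'}f(0)\,[Y_\iota,Y_{\iota'}]^c_t+\sum_{s\le t}\big(f(\Delta Y_s)-f'(0)\Delta Y_s\big).$$
This is linear in $f$. Comparing continuous parts and jumps shows that $\big[f[Y],g[Y]\big]=(fg)[Y]$.

For matrix-valued $F$ with $F(0)=I$, let $\mathcal E^F$ solve
$$\mathcal E^F=I+\int d\big((F-I)[Y]\big)\,\mathcal E^F_- .$$
The product rule and uniqueness give $\mathcal E^F\otimes\mathcal E^{F'}=\mathcal E^{F\otimes F'}$.

Under (1.3) we have $\gamma=\mathcal E^{\operatorname{Cay}}$. Also
$$\det(I-y/2)=1-\tfrac12\operatorname{tr}y+\tfrac18\big((\operatorname{tr}y)^2-\operatorname{tr}y^2\big)+O(|y|^3),$$
so the Doléans-Dade formula gives $\mathcal E_T^{\det(I-y/2)}=\mathfrak a(X)$. Taking tensor products and restricting to antisymmetric tensors, we obtain $\mathcal E^{\mathcal R}_T=\mathfrak a(X)\cdot\wedge\gamma_T$.

Since $\mathcal R$ is a polynomial, $\mathcal E^{\mathcal R}$ is defined even without (1.3). Parts 1 and 2 of Theorem 1 therefore follow from

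$$
H_R(Y)\longrightarrow\ell(\mathcal E^{\mathcal R}_T)\quad\text{in probability.} \tag{5.1}
$$

A *word* is a sequence $w=(\iota_1,\dots,\iota_j)$ of letters with $1\le j\le d$. There are finitely many words. Put
$$Y^w=\big(y_{\iota_1}\cdots y_{\iota_j}/j!\big)[Y],\qquad\mathcal R_w=\partial_{\iota_1}\cdots\partial_{\iota_j}\mathcal R(0).$$
Then $(\mathcal R-I)[Y]=\sum_w\mathcal R_wY^w$.

We now localize. Stop $Y$ just before it first leaves a large ball. Each $Y^w$ then has bounded jumps, so $Y^w=M^w+N^w$ with $M^w$ a locally square-integrable martingale and $N^w$ predictable of finite variation. The increasing process
$$\Theta=\sum_w\big(\langle M^w,\overline{M^w}\rangle+\operatorname{Var}N^w\big)$$
is predictable, hence locally bounded. After stopping once more, $\Theta_T$ is bounded by a constant.

These operations change the two sides of (5.1) only on an event of arbitrarily small probability. So we assume that $\Theta_T$ is bounded, and we prove (5.1) in $L^2$. Constants may now depend on this bound. Since no $Y^w$ jumps at the deterministic time $T$, the measure $d\Theta$ is carried by $(0,T)$.

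Let $S$ be a strongly continuous contraction semigroup on a separable Hilbert space, and let $h$ be predictable. Then

$$
\mathbb E\sup_{t\le T}\Big\|\int_0^tS(t-s)h_s\,dY^w_s\Big\|^2\le C\,\mathbb E\int_0^T\|h_s\|^2\,d\Theta_s, \tag{5.2}
$$

with $C$ independent of $S$ and of the space. For $S=I$ this follows from the inequalities of Doob and Cauchy–Schwarz. In general, as in Hausenblas and Seidler [17], take a Sz.-Nagy unitary dilation $\hat S$ of $S$. The integral is then an orthogonal projection of $\hat S(t)\int_0^t\hat S(-s)h_s\,dY_s^w$, and the case $S=I$ applies.

### 5.2. Expansion of the determinant

For a sequence of words $\mathbf w=(w_1,\dots,w_m)$ write
$$I_{\mathbf w}(F)=\int_{0<t_1<\dots<t_m\le T}F(t_1,\dots,t_m)\,dY^{w_1}_{t_1}\cdots dY^{w_m}_{t_m}.$$
For a product $F=\prod f_j(t_j)$ this is an iterated Itô integral. By (5.2) its $L^2$ norm is at most $C^m\prod\sup|f_j|$. For entire $F$ we define it by summing the Taylor series. The same bound shows that the two definitions agree on products of entire functions.

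List the letters of $w_1,\dots,w_m$ in order as $(b_1,a_1),\dots,(b_q,a_q)$. Put $\tau_i=t_j$ if the $i$-th letter belongs to $w_j$. For a matrix kernel $k$ define
$$\mathcal D_{\mathbf w}[k](t_1,\dots,t_m)=(-1)^q\det\big[k(\tau_i,\tau_j)_{a_ib_j}\big]_{i,j=1}^q .$$

For columns $u_i$ and rows $v_i$, Sylvester's identity gives

$$
\partial_{x_1}\cdots\partial_{x_q}\det\Big(I-\sum_ix_iu_iv_i\Big)\Big|_{x=0}=(-1)^q\det[v_iu_j]. \tag{5.3}
$$

Differentiating (3.1) at $y_1=\dots=y_m=0$ therefore yields

$$
\mathcal D_{\mathbf w}[\bar g](t_1,\dots,t_m)=\ell(\mathcal R_{w_m}\cdots\mathcal R_{w_1})\qquad(t_1<\dots<t_m). \tag{5.4}
$$

**Lemma 8.** *We have the finite expansion*
$$H_R(Y)=1+\sum_{m\ge1}\ \sum_{\mathbf w=(w_1,\dots,w_m)}I_{\mathbf w}(\mathcal D_{\mathbf w}[k_R]).$$

*Proof.* Let $M_t=\int_0^t\Psi\,dY\,\Phi$ and $f(M)=\det(I-M)$. Let $\nabla_{(b,a)}(t)$ be the derivative in the rank-one direction $\Psi(t)_{\cdot b}\Phi(t)_{a\cdot}$. Let $\nabla_w(t)$ be the product of these derivatives over the letters of $w$.

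The polynomial $y\mapsto f(M+\Psi(t)y\Phi(t))$ has degree at most $d$, because the increment has rank at most $d$. Itô's formula, with the exact Taylor expansion at each jump, thus reads
$$f(M_t)=f(0)+\sum_w\int_0^t(\nabla_w(s)f)(M_{s-})\,dY^w_s .$$
The same formula holds for every partial derivative of $f$. Moreover, $\nabla_w(s)f$ is a finite combination of such derivatives with deterministic entire coefficients. We can therefore iterate, and the iteration stops because $f$ is a polynomial.

The resulting kernels are $(\nabla_{w_1}(t_1)\cdots\nabla_{w_m}(t_m)f)(0)$. By (5.3) they equal $\mathcal D_{\mathbf w}[k_R]$. ∎

### 5.3. A Fock space representation

Let $\mathfrak h_0=L^2(d\phi/2\pi;\mathbb C^d)$ and $\mathfrak h=\mathbb C^d\oplus\mathfrak h_0\oplus\mathfrak h_0$. Let $(\cdot,\cdot)$ be the natural *bilinear* pairing on $\mathfrak h$, and let $L$ be the multiplication operator $0\oplus0\oplus\kappa$. With $\mathbf e_a$ the standard basis of $\mathbb C^d$, define

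$$
\begin{aligned}
\alpha_a(t)&=\big(\mathbf e_a,\ E(t)^{\mathsf T}\mathbf e_a,\ \mathbf e_a\big),\\
\beta_b^+(s)&=\big((I-Q)\mathbf e_b,\ -KE(T-s)\mathbf e_b,\ -\Pi\mathbf e_b\big),\\
\beta_b^-(s)&=\big(-Q\mathbf e_b,\ -KE(T-s)\mathbf e_b,\ \Pi'\mathbf e_b\big).
\end{aligned}
$$

Then (2.2) says that

$$
k_R(t,s)_{ab}=\big(\alpha_a(t),\,e^{-R|t-s|L}\beta^\pm_b(s)\big)\qquad\text{when }\pm(t-s)\ge0. \tag{5.5}
$$

These vectors are entire functions of time, and they are bounded on $[0,T]$ uniformly in $R$. Only their middle components depend on time or on $R$. At each time in $(0,T)$, the middle components tend to $0$ in norm.

Let $\mathfrak F$ be the antisymmetric Fock space over $\mathfrak h\oplus\mathfrak h$, with vacuum $\Omega$. Let $c_\pm^\dagger(v)$ and $c_\pm(u)$ be the creation and annihilation operators of the two copies of $\mathfrak h$, both taken linear in their arguments. Their only nonzero anticommutators are $\{c_\pm(u),c_\pm^\dagger(v)\}=(u,v)$, and their norms equal the norms of their arguments. Put
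$$\psi_a(t)=c_+(\alpha_a(t))+c_-^\dagger(\alpha_a(t)),\qquad\chi_b(t)=c_+^\dagger(\beta^+_b(t))-c_-(\beta_b^-(t)),$$
$$\mathcal B^R_{(b,a)}(t)=-\psi_a(t)\chi_b(t),\qquad\mathcal B^R_{(\iota_1,\dots,\iota_j)}(t)=\mathcal B^R_{\iota_j}(t)\cdots\mathcal B^R_{\iota_1}(t).$$
Then $\|\mathcal B_w^R(t)\|\le C$ on $[0,T]$. For $0<t<T$, the operator $\mathcal B^R_w(t)$ converges in norm to an operator $\mathcal B_w$ independent of $t$.

Let $U(u)=e^{-u\mathcal L}$ be the contraction semigroup on $\mathfrak F$ induced by $e^{-uL}\oplus e^{-uL}$. On each space of at most $N$ particles, $\mathcal L$ is bounded and normal. It acts there as multiplication by a sum of terms, each equal to $0$ or to some $\kappa(\phi_i)$.

Since $\operatorname{Re}\kappa>0$ almost everywhere, $\ker\mathcal L=\ker\operatorname{Re}\mathcal L$. Hence $U(u)$ converges strongly, as $u\to\infty$, to the orthogonal projection $\mathsf P$ onto $\ker\mathcal L$.

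On finite-particle vectors write $\tilde O(t)=U(-Rt)O(t)U(Rt)$. This conjugation multiplies the arguments of creation operators by $e^{RtL}$ and those of annihilation operators by $e^{-RtL}$. Writing $\langle\cdot\rangle$ for the vacuum expectation, (5.5) gives
$$\langle\tilde\psi_a(t)\tilde\chi_b(s)\rangle=k_R(t,s)_{ab}\quad(t\ge s),\qquad\langle\tilde\chi_b(s)\tilde\psi_a(t)\rangle=-k_R(t,s)_{ab}\quad(s\ge t).$$
Also $\langle\tilde\psi\tilde\psi\rangle=\langle\tilde\chi\tilde\chi\rangle=0$.

Wick's rule expresses the vacuum expectation of a product of such operators as the signed sum over pairings. Here only pairings of a $\psi$ with a $\chi$ contribute, so the sum is a determinant:

$$
\big\langle\tilde{\mathcal B}^R_{w_m}(t_m)\cdots\tilde{\mathcal B}^R_{w_1}(t_1)\big\rangle=\mathcal D_{\mathbf w}[k_R](t_1,\dots,t_m)\qquad(0\le t_1\le\dots\le t_m\le T). \tag{5.6}
$$

Both sides are entire, so they have the same Taylor series.

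The left side of (5.6) equals
$$\big\langle\mathcal B^R_{w_m}(t_m)\,U(R(t_m-t_{m-1}))\cdots U(R(t_2-t_1))\,\mathcal B^R_{w_1}(t_1)\big\rangle .$$
Let $R\to\infty$ at fixed $0<t_1<\dots<t_m<T$. By (2.3) and (5.4),

$$
\langle\mathsf P\mathcal B_{w_m}\cdots\mathsf P\mathcal B_{w_1}\rangle=\ell(\mathcal R_{w_m}\cdots\mathcal R_{w_1}). \tag{5.7}
$$

Define $\xi_0^R=\xi_0=\Omega$ and, for $m\ge1$,
$$\xi^R_m(t)=\sum_w\int_0^tU(R(t-s))\,\mathcal B^R_w(s)\,\xi^R_{m-1}(s-)\,dY^w_s,$$
$$\xi_m(t)=\sum_w\int_0^t\mathsf P\mathcal B_w\,\xi_{m-1}(s-)\,dY^w_s .$$
These càdlàg processes take values in the space of at most $2dm$ particles.

The process $U(-Rt)\xi^R_m(t)$ is a sum of iterated integrals of the entire functions $\tilde{\mathcal B}^R_w$. By (5.2) we may expand these functions in Taylor series inside the integrals. Then (5.6) and Lemma 8 give

$$
H_R(Y)=\sum_{m\ge0}\langle\Omega,\xi^R_m(T)\rangle. \tag{5.8}
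$$

By (5.7),

$$
\langle\Omega,\xi_m(T)\rangle=\sum_{\mathbf w=(w_1,\dots,w_m)}\ell(\mathcal R_{w_m}\cdots\mathcal R_{w_1})\,I_{\mathbf w}(1). \tag{5.9}
$$

### 5.4. Uniform bound and convergence

**Lemma 9.** *Uniformly in $R$, we have $\mathbb E\sup_t\|\xi^R_m(t)\|^2\le C^m/m!$.*

*Proof.* Put $u_m(x)=\mathbb E\sup\{\|\xi_m^R(t)\|^2:\Theta_t\le x\}$. The indicator $1_{\{\Theta_s\le x\}}$ is predictable, and inserting it does not change the integrals at times $t$ with $\Theta_t\le x$. So (5.2) gives
$$u_m(x)\le C\,\mathbb E\int_0^T1_{\{\Theta_s\le x\}}\|\xi^R_{m-1}(s-)\|^2\,d\Theta_s .$$
Change variables by $s=\sigma_y:=\inf\{t:\Theta_t>y\}$, for $0<y<\Theta_T$. We have $\Theta_{\sigma_y}\ge y$, and $\Theta_t\le y$ for $t<\sigma_y$. Hence
$$u_m(x)\le C\int_0^xu_{m-1}(y)\,dy .$$
Thus $u_m(x)\le(Cx)^m/m!$. Since $\Theta_T$ is bounded, the lemma follows. ∎

The same proof, with the trivial semigroup, applies to the Picard series of $\mathcal E^{\mathcal R}$. That series therefore converges in $L^2$, uniformly in time, and (5.9) gives

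$$
\ell(\mathcal E^{\mathcal R}_T)=\sum_{m\ge0}\langle\Omega,\xi_m(T)\rangle. \tag{5.10}
$$

**Lemma 10.** *For each $m$, $\xi^R_m(T)\to\xi_m(T)$ in $L^2$.*

*Proof.* For a càdlàg adapted process $\xi$ put
$$\|\xi\|_*^2=\mathbb E\int_0^T\|\xi(t-)\|^2\,d\Theta_t+\mathbb E\|\xi(T-)\|^2 .$$
None of our processes jumps at $T$, so it suffices to prove $\|\xi_m^R-\xi_m\|_*\to0$. We use induction on $m$, the case $m=0$ being trivial.

The induction hypothesis and the bounded convergence $\mathcal B^R_w(s)\to\mathcal B_w$ on $(0,T)$ give
$$\mathcal B^R_w(s)\xi^R_{m-1}(s-)\to\mathcal B_w\xi_{m-1}(s-)\quad\text{in }L^2(d\Theta\,d\mathbb P).$$
By (5.2), it remains to show that

$$
\Big\|\int_0^{\,\cdot}\big(U(R(\cdot-s))-\mathsf P\big)h_s\,dY^w_s\Big\|_*\to0 \tag{5.11}
$$

for each fixed predictable $h\in L^2(d\Theta\,d\mathbb P)$ with values in the space of at most $2dm$ particles.

Again by (5.2), it is enough to check this on a set with dense linear span. By the spectral theorem we may take $h_s=f_sv$, where $f$ is scalar and the vector $v$ is of one of two kinds:

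* $v\in\ker\mathcal L$;
* $\mathsf Pv=0$ and $\|U(u)v\|\le e^{-\delta u}\|v\|$ for some $\delta>0$.

In the first case the integrand in (5.11) vanishes.

In the second case put $Z=\int f\,dY^w$, so that $\mathbb E\sup|Z|^2<\infty$. Integration by parts shows that the left limit at $t$ of the integral in (5.11) is
$$Z(t-)\,U(Rt)v+\int_0^{Rt}\big(Z(t-)-Z(t-u/R)\big)\,\mathcal LU(u)v\,du .$$
This tends to $0$ for every $t>0$, and its norm is at most $C_v\sup|Z|$. Dominated convergence proves (5.11). ∎

**Conclusion for (S).** Lemmas 9 and 10 allow us to pass to the limit term by term in (5.8). By (5.10), this proves (5.1), and hence parts 1 and 2.

For part 3, let $Y=Y^0+\lambda Y^1$ with $|\lambda|\le r$. Each $Y^w$ is a polynomial in $\lambda$ whose coefficients are finitely many fixed semimartingales. So one localization and one bounded process $\Theta$ serve for all such $\lambda$.

Lemma 9 then bounds $\mathbb E|H_R(Y^0+\lambda Y^1)|^2$ uniformly in $R$ and $|\lambda|\le r$. By dominated convergence,
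$$\mathbb E\int_{|\lambda|\le r}\big|H_R(Y^0+\lambda Y^1)-H_{R'}(Y^0+\lambda Y^1)\big|^2\,d^2\lambda\to0\qquad(R,R'\to\infty).$$
For holomorphic functions, this integral controls the square of the supremum on smaller discs. This proves part 3 and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Take $n=1$, $T=\pi$, $\mu=0$, the boundary conditions $z_2(0)=z_1(\pi)=0$, and $R=N\in\mathbb N$. The eigenvalues of $A$ are the numbers $\nu\in\mathbb Z+\frac12$, with eigenfunctions $\pi^{-1/2}(\cos\nu t,\sin\nu t)$. For $X=xI$, the matrix of $\dot X$ in this basis is
$$\frac1\pi\int_0^\pi\cos((\nu-\nu')t)\,dx(t).$$
For $x_{a,N}(t)=2aN^{-1/2}\sin Nt$, this matrix is $a\sqrt N\,1_{\{|\nu-\nu'|=N\}}$.

**Claim.** *If $x_0$ is a real sine polynomial, then for every sufficiently small $a>0$ we have $H_N((x_0+x_{a,N})I)\to+\infty$ as $N\to\infty$.*

On $\operatorname{Ran}P_N$, the compression of $A-\dot x_{a,N}$ is the direct sum of the blocks
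$$\begin{pmatrix}\nu&-a\sqrt N\\-a\sqrt N&\nu-N\end{pmatrix},\qquad0<\nu<N .$$
Let $G_N$ be its inverse, extended by zero. Let $V$ be the bounded operator of multiplication by $\dot x_0$. Then

$$
H_N\big((x_0+x_{a,N})I\big)=\det(I-G_NV)\prod_{0<\nu<N}\Big(1+\frac{a^2}\nu+\frac{a^2}{N-\nu}\Big). \tag{6.1}
$$

For $a>0$ the product tends to $+\infty$.

The diagonal entries of $G_N$ are
$$\frac{\operatorname{sgn}\nu}{|\nu|+a^2N/(N-|\nu|)},\qquad|\nu|<N .$$
In the block indexed by $\nu$, the off-diagonal entries have modulus at most $aN^{-1/2}(\nu^{-1}+(N-\nu)^{-1})$. Hence
$$G_N\to G^a:=(A+a^2\operatorname{sgn}A)^{-1}$$
in Hilbert–Schmidt norm.

For $N>\deg x_0$, the entries of $V$ vanish when $|\nu-\nu'|\in\{0,N\}$, so $\operatorname{tr}G_NV=0$. Continuity of the 2-modified determinant now gives
$$\det(I-G_NV)\to{\det}_2(I-G^aV).$$
For $a=0$ this limit equals $\lim_NH_N(x_0I)$, which is $\cos x_0(\pi)=1$ by Theorem 1. The limit is real and continuous in $a$, so it exceeds $\frac12$ for small $a$. Together with (6.1), this proves the claim.

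Using the claim, choose inductively $0<a_k\le2^{-k}$ and $N_k\ge2N_{k-1}$ such that
$$H_{N_k}\Big(\sum_{j\le k}x_{a_j,N_j}I\Big)\ge k .$$
The functions $N^{-1/2}\sin Nt$ are uniformly bounded in $C^{1/2}$, so $x=\sum_jx_{a_j,N_j}$ is $\frac12$-Hölder. In particular it has finite 2-variation.

Frequencies of size at least $2N_k$ do not affect the compression to $\operatorname{Ran}P_{N_k}$. Therefore $H_{N_k}(xI)\ge k$ for every $k$. ∎

## References

1. X. Hu, Y. Ou, P. Wang, *Hill-type formula for Hamiltonian system with Lagrangian boundary conditions*, arXiv:1711.09182.
2. X. Hu, Y. Ou, P. Wang, H. Zhu, *Hill-type formula and Krein-type trace formula for Hamiltonian systems*, Anal. Theory Appl. 37 (2021), 74–101.
3. X. Hu, P. Wang, *Conditional Fredholm determinant for the S-periodic orbits in Hamiltonian systems*, J. Funct. Anal. 261 (2011).
4. X. Hu, P. Wang, *Hill-type formula and Krein-type trace formula for S-periodic solutions in ODEs*, arXiv:1504.01815.
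5. A. Portaluri, L. Wu, *Spectral flow, Brouwer degree and Hill's determinant formula*, arXiv:2006.00956.
6. S. Baranzini, *Functional determinants for the second variation*, arXiv:2212.13455.
7. K. Zumbrun, *2-modified characteristic Fredholm determinants, Hill's method, and the periodic Evans function of Gardner*, arXiv:1011.5695.
8. F. Gesztesy, Y. Latushkin, K. A. Makarov, *Evans functions, Jost functions, and Fredholm determinants*, arXiv:math/0511372.
9. R. Killip, M. Vişan, X. Zhang, *Low regularity conservation laws for integrable PDE*, Geom. Funct. Anal. 28 (2018).
10. L. Dumaz, C. Labbé, *The 1d Stochastic Dirac Operator*, arXiv:2611.25233.
11. P. Šeba, *Klein's paradox and the relativistic point interaction*, Lett. Math. Phys. 18 (1989).
12. L. Heriban, M. Tušek, *Non-self-adjoint relativistic point interaction in one dimension*, arXiv:2205.05005.
13. W. de Siqueira Pedra, M. Salmhofer, *Determinant bounds and the Matsubara UV problem of many-fermion systems*, Comm. Math. Phys. 282 (2008).
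14. R. M. Dudley, R. Norvaiša, *Concrete Functional Calculus*, Springer, 2011, Chapters 3 and 9.
15. P. Friz, N. Victoir, *A variation embedding theorem and applications*, J. Funct. Anal. 239 (2006).
16. M. Métivier, *Semimartingales*, de Gruyter, 1982.
17. E. Hausenblas, J. Seidler, *A note on maximal inequality for stochastic convolutions*, Czechoslovak Math. J. 51 (2001).
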